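\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\Ll}{\boldsymbol\Lambda}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\pmid}{\mathfrak m}
\newcommand{\pzero}{\mathfrak 0}
\newcommand{\ptop}{\mathfrak t}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\newterm}[1]{\textbf{\boldmath #1}}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{main-theorem}$'$}
\newtheorem*{introwitt}{Theorem~\ref{witt-theorem}$'$}

\numberwithin{equation}{subsection}

\title[The toral rank conjecture and intersection homology]%
  {The toral rank conjecture\\and\\intersection homology}
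\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Halperin's toral rank conjecture predicts that the total Betti number of a
  space with a free action of an $r$-torus is at least~$2^r$.
  We show that the corresponding statement for intersection homology is false
  for every Goresky--MacPherson perversity except the two extreme ones,
  for which it is equivalent to Halperin's conjecture itself.
  The counterexamples are closed, simply connected, normal pseudomanifolds.
  For the middle perversity they can be taken to be Witt spaces, and they miss
  the bound by an exponential factor over all fields of characteristic
  other than~$2$. The proof realises the small complexes of Iyengar and Walker
  as complexes of intersection chains.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Suppose that the torus~$T=(S^1)^r$ acts freely on a finite complex~$X$.
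Halperin~\cite{Halperin} conjectured that
\begin{equation}\label{trc}\tag{1}
  \dim H_*(X;\Q)\ge 2^r,
\end{equation}
and Carlsson~\cite{Carlsson} proposed the same bound for the mod~$p$ homology
of a finite free $(\Z/p)^r$-complex.
Inequality~\eqref{trc} is known for~$r\le3$, and there are general lower bounds
that are linear in~$r$, see \cite{AlldayPuppe} and~\cite{Amann:12}.
Walker's work on free resolutions~\cite{Walker} gives it under suitable
formality hypotheses~\cite{AmannZoller}.
VandeBogert~\cite{VandeBogert} has recently proved Carlsson's conjecture
for~$p=2$.

The usual approach to~\eqref{trc} is through Koszul duality.
The chains on~$X$ form a differential module over the exterior
algebra~$\Ll=H_*(T)$. The Koszul dual of this module has a minimal model which
is free over~$H^*(BT)$, has finite-dimensional homology and has
rank~$\dim H_*(X)$.
Building on the work of Goresky, Kottwitz and MacPherson~\cite{GKM},
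Franz~\cite{Franz} established this duality for singular chains over any ring.
He also proved it for intersection chains of any
perversity~$\p$ \cite[Thm.~5.4]{Franz}.
Intersection homology therefore leads to the same kind of algebraic object as
ordinary homology, and one may ask whether
\begin{equation}\label{trc-ih}\tag{2}
  \dim I^{\p}H_*(X)\ge 2^r
\end{equation}
holds for all closed pseudomanifolds~$X$ with a free $T$-action.

Iyengar and Walker~\cite{IyengarWalker} discovered that the purely algebraic
version of the problem has a negative answer in characteristic other than~$2$.
Their example is the mapping cone of multiplication by
\begin{equation}\label{omega-intro}\tag{3}
  \omega=x_1x_2+x_3x_4+\dots+x_{2g-1}x_{2g}\in\Ll.
\end{equation}
For~$g=4$ its homology has dimension~$252<2^8$.
This did not disprove the topological conjectures.
R\"uping and Stephan~\cite{RupingStephan} used multiplicative structures to show
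that the resulting complexes over the group algebra of~$(\Z/p)^r$ do not come
from spaces. Amann~\cite{Amann:20} has found torus bundles
that violate~\eqref{trc}, but these are not principal bundles.

\medbreak

We show that the complexes of Iyengar and Walker do occur in topology, as
complexes of intersection chains (Corollary~\ref{realisation}).
This allows us to decide~\eqref{trc-ih} for all perversities but the zero
perversity~$\pzero$ and the top perversity~$\ptop$, which give ordinary
cohomology and homology. Our main result is the following.

\begin{intromain}
  Let $\p\ne\pzero,\ptop$ be a perversity, and let~$\epsilon>0$.
  For all large~$r$ there is a closed, oriented, normal and simply connected
  pseudomanifold~$X$ with a free action of~$(S^1)^r$ such that
  \[
    \dim I^{\p}H_*(X;\Q)<\epsilon\,2^r.
  \]
\end{intromain}

The theorem applies, for instance, to a perversity that vanishes up to some very
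large codimension and equals~$1$ from there on.
For the middle perversity~$\pmid$ we obtain more.

\begin{introwitt}
  For each~$r$ there is a closed, simply connected Witt space~$X$ with a free
  action of~$(S^1)^r$ such that
  \[
    \dim I^{\pmid}H_*(X;k)\le 3\cdot(1.997)^r
  \]
  for every field~$k$ of characteristic other than~$2$.
  In characteristic~$0$ one can achieve the bound~$4\cdot(1.961)^r$,
  and \eqref{trc-ih} fails in every rank~$r\ge36$.
\end{introwitt}

Restricting the action to~$(\Z/p)^r\subset T$, we see that Carlsson's conjecture
fails for intersection homology at every odd prime.
The intersection homology of these Witt spaces is one-dimensional in
degree~$0$, satisfies Poincar\'e duality and is a module over ordinary
cohomology. So these properties, together with Koszul duality,
cannot suffice for a proof of~\eqref{trc}.

We do not settle the conjectures of Halperin and Carlsson for ordinary homology.
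In fact, for $\p=\pzero$ and~$\p=\ptop$ the rational statement~\eqref{trc-ih} is
equivalent to~\eqref{trc}. The other restriction in our theorems is
necessary, because in characteristic~$2$ inequality~\eqref{trc-ih} follows from
VandeBogert's theorem.

The idea of the construction is as follows.
To realise the cone of~$\omega$ by a space, one would like to attach one free
cell to~$T$ along the class~\eqref{omega-intro}.
This class is represented by a surface of genus~$g$, but not by a sphere.
If we attach the cone over the surface instead, then ordinary homology sees $2g$
additional cells, which come from the loops on the surface.
Intersection homology of a suitable perversity does not see them.
The difficulty with a general perversity comes from the requirement that $X$ be
closed. By duality, we must then make the intersection homology small for~$\p$
and for the complementary perversity at once.
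We do this with a product of two spaces of very different sizes, each of which
takes care of one of the two perversities.

\medbreak

The paper has four chapters.
Chapter~\ref{algebra} contains the linear algebra, which is due to Iyengar and
Walker in the case~\eqref{omega-intro}.
Chapter~\ref{ih} collects known facts about intersection homology.
The construction is carried out in Chapter~\ref{construction}.
In Chapter~\ref{results} we prove the two theorems and discuss the cases that
they exclude.

\section{Small complexes}\label{algebra}

\subsection{Notation and terminology}

All homology groups have coefficients in a field~$k$, and all tensor products
are over~$k$. We write $H(X)$ for the direct sum of the homology groups of~$X$,
and $\tilde H(X)$ for the reduced version.
The dimension of a graded vector space is its total dimension.

Let $m\ge2$ be even, and let~$g\ge1$.
Consider an exterior algebra~$\Ll$ on $mg$~generators of odd degrees, divided
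into $g$~sets of $m$~elements. Let $\omega_i$ be the product of the generators
in the $i$-th set. We assume that the~$\omega_i$ have the same degree, and we put
\begin{equation}\label{def-omega}
  \omega=\omega_1+\dots+\omega_g,
  \qquad
  \kappa(m,g)=\frac{2\dim\ker(\omega\colon\Ll\to\Ll)}{2^{mg}}.
\end{equation}
The kernel and the cokernel of multiplication by~$\omega$ have the same
dimension. Hence the homology of its mapping cone has
dimension~$\kappa(m,g)\,2^{mg}$.
The number~$\kappa(m,g)$ depends on~$k$, but not on the degrees of the
generators or on the signs of the~$\omega_i$.

\subsection{The estimate of Iyengar and Walker}

For~$m=2$ the next lemma is the computation behind the examples
in~\cite{IyengarWalker}. We give a proof because we need larger~$m$ as well.

\begin{lemma}\label{lefschetz} $ $
  \begin{enumerate}
  \item If $k$ has characteristic~$0$, then $\kappa(m,g)\to0$ as~$g\to\infty$
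    for each fixed~$m$. Moreover, $\kappa(2,g)=2\binom{2g+1}{g}/4^g$.
  \item If the characteristic of~$k$ is not~$2$, then $\kappa(2,4)\le252/256$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We regard $\Ll$ as a $k[t]$-module with $t$ acting as~$\omega$.
  On a tensor product of $k[t]$-modules we let $t$ act
  as~$t\otimes1+1\otimes t$, and we write~$J_n=k[t]/(t^n)$.
  The~$\omega_i$ have even degree, so that
  \begin{equation}\label{jordan}
    \Ll\cong\bigl(J_2\oplus J_1^{\oplus(2^m-2)}\bigr)^{\otimes g}.
  \end{equation}

  In characteristic~$0$ the action of~$t$ is that of the raising operator in a
  representation of~$\mathfrak{sl}_2$ with character~$(z+z^{-1}+2^m-2)^g$.
  The dimension of its kernel is the number of irreducible summands, which is
  the sum of the coefficients of $z^0$ and~$z^1$.
  Thus $\kappa(m,g)/2$ is the probability that a sum of $g$~independent copies of
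  a certain non-constant bounded random variable lies in~$\{0,1\}$.
  This tends to~$0$ by the central limit theorem.
  For~$m=2$ the character is~$(z^{1/2}+z^{-1/2})^{2g}$, and the two coefficients
  add up to~$\binom{2g}{g}+\binom{2g}{g+1}=\binom{2g+1}{g}$.

  For the second part, let $n_j$ be the dimension of the kernel of~$t$
  on~$J_2^{\otimes j}$. Then~$n_0=n_1=1$.
  On~$J_2\otimes J_2$ we have $t^3=0$ and~$t^2(1\otimes1)=2\,t\otimes t\ne0$.
  Hence $J_2\otimes J_2\cong J_3\oplus J_1$ and~$n_2=2$.
  For any module~$V$ the module~$V\otimes J_2$ is an extension of~$V$ by~$V$,
  so tensoring with~$J_2$ at most doubles the dimension of the kernel.
  From $J_2^{\otimes3}\cong(J_3\otimes J_2)\oplus J_2$ we get~$n_3\le3$,
  and then~$n_4\le6$. By~\eqref{jordan},
  \[
    \dim\ker\omega=\sum_{j=0}^4\binom4j2^{4-j}n_j\le16+32+48+24+6=126.\qedhere
  \]
\end{proof}

\section{Intersection homology}\label{ih}

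\subsection{Notation}

By a \newterm{pseudomanifold} we mean a compact, connected, oriented, normal
PL stratified pseudomanifold without strata of codimension one.
It may have a collared boundary, as in~\cite[\S7.1]{FriedmanMcClure:cup},
and it is \newterm{closed} if the boundary is empty.

A \newterm{free $T$-pseudomanifold} is the total space~$X$ of a principal
$T$-bundle over a pseudomanifold, stratified by the inverse images of the strata.
Its \newterm{rank} is the rank~$r$ of the torus~$T$.
Since the transition functions can be chosen to be piecewise linear
maps to~$T=\R^r/\Z^r$, the space~$X$ is itself a pseudomanifold, and so are its
quotients by finite subgroups of~$T$.
We speak of a \newterm{free pseudomanifold} if there is no need to name~$T$.
A product of free pseudomanifolds is a free pseudomanifold for the product of the
tori.

A \newterm{perversity} is a function~$\p\colon\{2,3,\dots\}\to\Z$ with $\p(2)=0$
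and $\p(c)\le\p(c+1)\le\p(c)+1$, see~\cite{GoreskyMacPherson}.
The extreme ones are $\pzero(c)=0$ and~$\ptop(c)=c-2$, and the (lower) middle
perversity is~$\pmid(c)=\lfloor c/2\rfloor-1$.
The letter~$\q$ always denotes the complementary perversity~$\ptop-\p$.

We use King's complex~$I^{\p}C(X)$ of singular intersection chains~\cite{King}.
Its homology~$I^{\p}H(X)$ satisfies excision and is invariant under stratified
homotopy equivalences. For subsets of the regular part it is ordinary homology.
A general reference is~\cite{Friedman:book}.
For a free pseudomanifold of rank~$r$ we set
\begin{equation}
  \beta^{\p}(X)=2^{-r}\dim I^{\p}H(X).
\end{equation}
Inequality~\eqref{trc-ih} then reads~$\beta^{\p}(X)\ge1$.

\subsection{Cones and products}

Let $L$ be a closed manifold of dimension~$c-1$, and let $\mathring cL$ be the
open cone over it. The cone formula~\cite{King} says that
\begin{equation}\label{cone-formula}
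  I^{\p}H_i(\mathring cL)=
  \begin{cases}
    H_i(L) & \text{if $i\le\q(c)$,}\\
    0 & \text{if $i>\q(c)$,}
  \end{cases}
\end{equation}
where the isomorphism is induced by the inclusion of~$L$.
If $M$ is a manifold, then the cross product
\begin{equation}\label{kunneth-manifold}
  I^{\p}H(X)\otimes H(M)\to I^{\p}H(X\times M)
\end{equation}
is an isomorphism for any stratified pseudomanifold~$X$, compact or
not~\cite{King}. For two singular factors we use the theorem of Cohen, Goresky
and Ji~\cite{CGJ} in the form given by Friedman~\cite[Thm.~3.2]{Friedman:kunneth}.
It is stated there for spaces without boundary, and we apply it to the interiors.

\begin{proposition}[Cohen--Goresky--Ji, Friedman]\label{kunneth}
  Let $X$ and~$X'$ be pseudomanifolds. Assume that
  \begin{equation}\label{kunneth-condition}
    0\le\p(c+c')-\p(c)-\p(c')\le2
  \end{equation}
  whenever $X$ has a singular stratum of codimension~$c$ and $X'$ has one of
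  codimension~$c'$.
  Then $I^{\p}H(X\times X')\cong I^{\p}H(X)\otimes I^{\p}H(X')$.
\end{proposition}

The middle terms of~\eqref{kunneth-condition} for $\p$ and for~$\q$ add up to~$2$.
Hence the condition holds for~$\p$ if and only if it holds for~$\q$.

We will also use the following special case of~\eqref{kunneth-manifold}.
Let the circle act on~$S^3$ by the Hopf action. Passing from~$X$ to~$X\times S^3$
raises the rank by one. It changes neither~$\beta^{\p}$ nor the fundamental group
nor the codimensions of the strata.

\subsection{Doubles}

Let $X$ be a free $T$-pseudomanifold with non-empty boundary.
We write $\hat X$ for the double of~$X\times[0,1]$ along its boundary.
This is a closed free $T$-pseudomanifold whose strata have the same codimensions
as those of~$X$.

\begin{lemma}\label{double}
  We have
  $\beta^{\p}(\hat X)=\beta^{\q}(\hat X)=\beta^{\p}(X)+\beta^{\q}(X)$.
  If $X$ is simply connected, then so is~$\hat X$.
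\end{lemma}

\begin{proof}
  Put~$Z=X\times[0,1]$. The folding map~$\hat X\to Z$ is a retraction that
  preserves the codimensions of the strata.
  It splits the long exact sequence of the pair~$(\hat X,Z)$, and excision gives
  \[
    I^{\p}H(\hat X)\cong I^{\p}H(Z)\oplus I^{\p}H(Z,\partial Z).
  \]
  By Lefschetz duality~\cite[Thm.~7.10]{FriedmanMcClure:cup}, the second summand
  is dual to~$I^{\q}H(Z)$. This proves the formula.
  The last claim follows from van Kampen's theorem because $\partial Z$ is
  connected.
\end{proof}

\subsection{The sweep action}\label{sweep}

Let a Lie group~$G$ act on~$X$ from the right, preserving the strata.
The cross product followed by the action makes $I^{\p}C(X)$ a right module over
the Pontryagin algebra~$C(G)$ of singular chains,
cf.~\cite[\S5.1]{Franz}.
Thus $I^{\p}H(X)$ is a right $H(G)$-module. The same holds for pairs of
$G$-stable subsets, and their long exact sequences are $H(G)$-linear.

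For a torus~$T=(S^1)^r$ the algebra~$C(T)$ is graded commutative, and singular
$1$-simplices have square zero in it. This gives two quasi-isomorphisms of
differential algebras~$A\to C(T)$.
In the first, $A=H(T)$ with zero differential, and the $i$-th generator is sent
to a loop around the $i$-th circle \cite[Lemma~3.1]{Franz}.
In the second, $A$ is the Koszul complex of the group algebra~$k[(\Z/p)^r]$ on
the elements~$u_i-1$, where $u_i$ is the point~$e^{2\pi\sqrt{-1}/p}$ of the
$i$-th circle. Here the $i$-th exterior generator is sent to the arc from~$1$
to~$u_i$, which identifies $A$ with a cellular chain complex of~$T$.

\section{Attaching a free cell along a homology class}\label{construction}

\subsection{The gluing construction}\label{gluing}

We start from the following data:
\begin{itemize}
\item closed, connected, stably parallelisable smooth manifolds $B$ and~$L$,
  where $\dim L=c-1\ge2$; we write~$P=B\times L$;
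\item a simply connected finite complex~$K$ and a map~$\phi\colon P\to K$;
\item a Lie group~$G$ which is a product of $r$~factors $S^1$ or~$S^3$,
  and a map~$\psi\colon P\to G$ whose restriction to~$L$ is surjective on
  fundamental groups.
\end{itemize}
Only the homotopy classes of the two maps will matter, so we may take $\psi$ to
be smooth. The Pontryagin algebra~$\Ll=H(G)$ is an exterior algebra on
$r$~generators of odd degrees. A maximal torus~$T\subset G$ has rank~$r$.

Choose $N>2\dim P+1$ so large that there is a compact smooth
submanifold~$W_0\subset\R^N$ of codimension~$0$ that is homotopy equivalent
to~$K$. Then $\phi$ is represented by an embedding of~$P$ into the interior
of~$W_0$. Its normal bundle is stably trivial and has rank~$n=N-\dim P>\dim P$,
so it is trivial. Put $W=W_0\times[0,1]$.
A tubular neighbourhood of~$P$ in~$W_0\times\{1\}$ gives an embedding
\[
  \iota\colon P\times D^n\to\partial W
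\]
of codimension~$0$. Let $\bar cL$ be the closed cone over~$L$, and define
\begin{equation}\label{def-X}
  X=(W\times G)\cup(B\times\bar cL\times D^n\times G),
\end{equation}
where the point~$(x,v,h)\in P\times D^n\times G$ of the second piece is
identified with the point~$(\iota(x,v),\psi(x)h)$ of the first.
The group~$G$ acts freely on~$X$ by right multiplication on the last factor.

The quotient~$X/T$ is given by~\eqref{def-X} with $G/T$ in place of~$G$.
It is obtained by gluing two pseudomanifolds along a connected smooth
submanifold of codimension~$0$ in the regular parts of their boundaries.
Hence $X$ is a free $T$-pseudomanifold with non-empty boundary.
It has one singular stratum, of codimension~$c$ and with link~$L$.

We cover $X$ by two $G$-stable open sets, namely the regular part~$U$
and $V=B\times\mathring cL\times D^n\times G$.
The set~$U$ deformation retracts equivariantly onto~$W\times G$.
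Up to equivariant homotopy equivalence, the inclusion~$U\cap V\to U$ is therefore
the map
\begin{equation}\label{def-F}
  F\colon P\times G\to K\times G,
  \qquad
  (x,h)\mapsto\bigl(\phi(x),\psi(x)h\bigr).
\end{equation}
We fix an orbit in~$W\times G$ and denote it by~$G\subset X$.

\begin{lemma}
  The space~$X$ is simply connected.
\end{lemma}

\begin{proof}
  The map~$\pi_1(U\cap V)\to\pi_1(V)$ is surjective with kernel~$\pi_1(L)$.
  By van Kampen's theorem, $\pi_1(X)$ is the quotient of~$\pi_1(U)=\pi_1(G)$ by
  the image of~$\pi_1(L)$ under~$\psi$. This quotient is trivial by assumption.
\end{proof}

\subsection{The intersection homology of the glued space}

For~$j\ge0$ we put
\begin{equation}
  N_j=H(B)\otimes H_{>j}(L)\subset H(P).
\end{equation}

\begin{lemma}\label{connecting}
  Let~$j=\q(c)$. There is a $\Ll$-linear isomorphism
  $I^{\p}H(X,U)\cong N_j\otimes\Ll$, of degree~$-1$,
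  under which the connecting homomorphism of the pair~$(X,U)$ becomes the
  restriction
  \[
    \mu\colon N_j\otimes\Ll\to H(K)\otimes\Ll
  \]
  of~$F_*$. In particular,
  $\dim I^{\p}H(X)=\dim\ker\mu+\dim\operatorname{coker}\mu$.
\end{lemma}

\begin{proof}
  By excision, $I^{\p}H(X,U)=I^{\p}H(V,U\cap V)$.
  By \eqref{cone-formula} and~\eqref{kunneth-manifold}, the
  map~$H(U\cap V)\to I^{\p}H(V)$ is the projection
  \[
    H(B)\otimes H(L)\otimes\Ll\to H(B)\otimes H_{\le j}(L)\otimes\Ll.
  \]
  Hence the connecting homomorphism of~$(V,U\cap V)$ is an isomorphism
  onto~$N_j\otimes\Ll$. The description of~$\mu$ follows from~\eqref{def-F} and
  the naturality of connecting homomorphisms.
\end{proof}

Let~$y\in H_i(P)$ have the image~$\sum y'\otimes y''$ under the diagonal.
Then for~$\lambda\in\Ll$ we have
\begin{equation}\label{triangular}
  F_*(y\otimes\lambda)=\sum\phi_*(y')\otimes\psi_*(y'')\lambda
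  \equiv\phi_*(y)\otimes\lambda
  \pmod{H_{<i}(K)\otimes\Ll}.
\end{equation}
So $\mu$ is triangular with respect to the degree of the first factor,
and its diagonal part is~$\phi_*\otimes1$.

The next proposition gives a criterion for~$X$ to look, in intersection homology,
like an orbit with a single free cell attached along a given class.

\begin{proposition}\label{one-cell}
  Let~$j=\q(c)$. Assume that there is a graded decomposition
  $N_j=k\sigma\oplus N'$ with~$\sigma\ne0$, and an element~$\omega\in\Ll$, such that
  \begin{enumerate}
  \item[(a)] $\phi_*$ maps $N'$ isomorphically onto~$\tilde H(K)$, and
  \item[(b)] $(\phi,\psi)_*(\sigma)=1\otimes\omega$ in~$H(K)\otimes\Ll$.
  \end{enumerate}
  Then $I^{\p}H(X,G)$ is a free $\Ll$-module on one generator, and the connecting
  homomorphism sends this generator to~$\omega\in H(G)$. In particular,
  \[
    \dim I^{\p}H(X)=2\dim\ker(\omega\colon\Ll\to\Ll).
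  \]
\end{proposition}

\begin{proof}
  The connecting homomorphism of the triple~$(X,U,G)$ is the
  composition~$\bar\mu$ of~$\mu$ with the projection
  onto~$H(U,G)=\tilde H(K)\otimes\Ll$.
  By (a) and~\eqref{triangular}, the restriction of~$\bar\mu$ to~$N'\otimes\Ll$
  is bijective. By~(b) we have
  \begin{equation}\label{mu-sigma}
    \mu(\sigma\otimes\lambda)=1\otimes\omega\lambda,
  \end{equation}
  so that $\bar\mu$ vanishes on~$\sigma\otimes\Ll$.
  Hence $\bar\mu$ is surjective with kernel~$\sigma\otimes\Ll$, and the exact
  sequence of the triple identifies $I^{\p}H(X,G)$ with this kernel.
  Since $H(G)\to H(U)$ is injective, \eqref{mu-sigma} also determines the
  connecting homomorphism of~$(X,G)$.
  The last formula follows from the exact sequence of this pair.
\end{proof}

\subsection{Three building blocks}\label{blocks-section}

For~$a\ge1$ let $m(a)$ be the even one of the two numbers $a$ and~$a+1$.

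\begin{proposition}\label{blocks}
  For each~$g\ge1$ there are free pseudomanifolds with the properties listed
  below. They are simply connected, have non-empty boundary and a single singular
  stratum, of codimension~$c$, and they do not depend on~$k$.
  \begin{enumerate}
  \item For~$a\ge1$, a space~$X_{\mathrm I}(a,g)$ of rank~$m(a)g$
    with~$c=2a+2$ such that
    \[
      \beta^{\p}=\kappa(m(a),g)\quad\text{if $\q(c)=a$.}
    \]
  \item For odd~$a\ge1$ and~$e>a$, a space~$X_{\mathrm{II}}(a,e,g)$ of
    rank~$(a+1)g$ with~$c=a+e+2$ such that
    \[
      \beta^{\p}=\kappa(a+1,g)\quad\text{if $\q(c)=a$,}
      \qquad
      \beta^{\p}=2\quad\text{if $\q(c)=e$.}
    \]
  \item A space~$X_{\mathrm{III}}(g)$ of rank~$2g$ with~$c=3$ such that
    \[
      \beta^{\p}=\kappa(2,g)\quad\text{if $\q(3)=1$,}
      \qquad
      \beta^{\p}\le2g+2\quad\text{if $\q(3)=0$.}
    \]
  \end{enumerate}
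\end{proposition}

\begin{proof}
  We first represent the class~\eqref{def-omega} by a manifold.
  Given~$a\ge1$, put
  \begin{alignat*}{4}
    B&=\pt, &\quad M_0&=(S^1)^{a+1}, &\quad G_0&=(S^1)^{a+1}
      &\quad&\text{if $a$ is odd,}\\
    B&=S^1, & M_0&=S^2\times(S^1)^{a-1}, & G_0&=S^3\times(S^1)^{a-1}
      &&\text{if $a$ is even.}
  \end{alignat*}
  Thus $M_0$ has dimension~$a+1$, and $G_0$ has rank~$m(a)$.
  Let $\psi_0\colon B\times M_0\to G_0$ be the identity in the first case.
  In the second case let it be the product of the collapse
  map~$S^1\times S^2\to S^1\wedge S^2=S^3$ with the identity of~$(S^1)^{a-1}$.
  In both cases $\psi_0$ has degree one and sends $B\times\{*\}$ to~$1$.

  Let $M$ be the connected sum of $g$~copies of~$M_0$.
  Being a connected sum of products of spheres, it is stably parallelisable.
  Collapse $M$ onto the wedge of the $g$~copies and apply~$\psi_0$ to each of
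  them. This defines a map
  \[
    \psi\colon B\times M\to G_0\vee\dots\vee G_0\subset G_0^{\,g}=G.
  \]
  It is constant on~$B\times\{*\}$, and its restriction to~$M$ is surjective on
  fundamental groups. The fundamental class of~$G_0$ is the product of the
  exterior generators of~$H(G_0)$. Hence $\psi_*$ sends $\sigma=[B\times M]$ to
  the element~$\omega$ from~\eqref{def-omega}, with~$m=m(a)$.

  We now apply the construction of Section~\ref{gluing} to various $L$ and~$K$.
  If $L$ is the product of~$M$ and a sphere, then we write $\theta$ for the
  fundamental class of the sphere, we identify $M$ with~$M\times\{*\}\subset L$,
  and we extend $\psi$ to~$B\times L$ by means of the projection~$L\to M$.

  \smallskip
  \emph{The first block.}
  Take~$L=M\times S^a$. Then
  \[
    N_a=H(B)\otimes\bigl(k[M]\oplus\tilde H(M)\theta\bigr).
  \]
  Let $K_0=P/\bigl(B\times(M\vee S^a)\bigr)=B_+\wedge M\wedge S^a$.
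  This space is simply connected, and the quotient map sends
  $H(B)\otimes\tilde H(M)\theta$ isomorphically onto~$\tilde H(K_0)$.

  If $a$ is odd, let~$K=K_0$, let $\phi$ be the quotient map, and
  put~$N'=\tilde H(M)\theta$.
  Condition~(a) of Proposition~\ref{one-cell} has just been checked.
  Condition~(b) holds because $\phi$ is constant on~$M$.

  If $a$ is even, then $N_a$ contains the class~$[M]$ in addition
  to~$\sigma=[S^1\times M]$, and we have to enlarge~$K_0$.
  Let $K=K_0\vee S^{a+1}$, and let $\nu\colon M\to M\vee S^{a+1}$ be a pinch map.
  For~$(b,x,s)\in B\times M\times S^a$ define
  \[
    \phi(b,x,s)=
    \begin{cases}
      [b,\nu(x),s]\in K_0 & \text{if $\nu(x)\in M$,}\\
      \nu(x)\in S^{a+1} & \text{if $\nu(x)\in S^{a+1}$.}
    \end{cases}
  \]
  Both lines give the base point if $\nu(x)$ is the wedge point.
  The composition of~$\phi$ with the projection to~$K_0$ is homotopic to the
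  quotient map. Its composition with the projection to~$S^{a+1}$ is the
  projection~$P\to M$ followed by a map of degree one.
  Hence (a) holds for
  \[
    N'=k[M]\oplus\bigl(H(B)\otimes\tilde H(M)\theta\bigr).
  \]
  On~$S^1\times M$ the map~$\phi$ takes values in~$S^{a+1}$, and it pulls the
  generator of~$H^{a+1}(S^{a+1})$ back to the Poincar\'e dual
  of~$\pm[S^1\times\{*\}]$. Therefore
  \[
    (\phi,\psi)_*(\sigma)
      =1\otimes\omega\pm[S^{a+1}]\otimes\psi_*[S^1\times\{*\}]
      =1\otimes\omega,
  \]
  which is~(b). For either parity of~$a$, Proposition~\ref{one-cell} now gives the
  claim.

  \smallskip
  \emph{The second block.}
  Here $a$ is odd, so that $B$ is a point.
  Take $L=M\times S^e$ and~$K=L/M=M_+\wedge S^e$, with $\phi$ the quotient map.
  The space~$K$ is simply connected because~$e\ge2$, and $\phi_*$ maps
  $H(M)\theta$ isomorphically onto~$\tilde H(K)$.
  Since $\dim M=a+1\le e$, we have
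  \[
    N_a=k[M]\oplus H(M)\theta,
    \qquad
    N_e=\tilde H(M)\theta.
  \]
  If $\q(c)=a$, then Proposition~\ref{one-cell} applies with~$N'=H(M)\theta$.
  If $\q(c)=e$, then $\mu$ is injective by~\eqref{triangular}.
  Its cokernel has dimension
  $\bigl(\dim H(K)-\dim N_e\bigr)\,2^r=2\cdot2^r$, and Lemma~\ref{connecting}
  gives~$\beta^{\p}=2$.

  \smallskip
  \emph{The third block.}
  Take~$a=1$, so that $M$ is a surface of genus~$g$. Let $L=M$ and~$K=\pt$.
  If $\q(3)=1$, then Proposition~\ref{one-cell} applies with~$N'=0$.
  If $\q(3)=0$, then Lemma~\ref{connecting} gives
  $\beta^{\p}\le\dim N_0+\dim H(K)=2g+2$.
\end{proof}

Before using these blocks, we note that they realise the complexes of Iyengar and
Walker on the chain level.

\begin{corollary}\label{realisation}
  Let $X=X_{\mathrm I}(1,g)$ and~$T=(S^1)^{2g}$.
  Let $A\to C(T)$ be one of the two quasi-isomorphisms from Section~\ref{sweep},
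  and let $w\in A$ be a cycle representing~$\omega$.
  Then $I^{\pmid}C(X)$ is quasi-isomorphic, as a differential $A$-module, to the
  mapping cone of multiplication by~$w$ on~$A$.
\end{corollary}

\begin{proof}
  Here $G=T$ and~$c=4$, and Proposition~\ref{one-cell} applies to~$\p=\pmid$.
  It provides an intersection chain~$z$ that represents a generator
  of~$I^{\pmid}H(X,T)$ and whose boundary represents~$\omega\in H(T)$.
  After adding a chain in~$T$, we may assume that $dz$ is the image of~$w$.
  The inclusion of the orbit and multiplication by~$z$ then define an $A$-linear
  chain map from the mapping cone~$A\oplus zA$ to~$I^{\pmid}C(X)$.
  It induces quasi-isomorphisms $A\to C(T)$
  and~$zA\to I^{\pmid}C(X)/C(T)$. The five lemma finishes the proof.
\end{proof}

\section{The counterexamples}\label{results}

\subsection{Witt spaces}

A pseudomanifold whose strata all have even codimension is a Witt
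space~\cite{Siegel} over every field. On such a space the two middle perversities
define the same intersection homology.

\begin{theorem}\label{witt-theorem}
  In each of the following cases there is a closed, simply connected free
  pseudomanifold~$X$ of rank~$r$, with strata of even codimension only, that
  satisfies the stated inequality.
  \begin{enumerate}
  \item For any~$r\ge1$: $\dim I^{\pmid}H(X;k)\le3\cdot(1.997)^r$
    for all fields~$k$ of characteristic other than~$2$.
  \item For any~$r\ge1$: $\dim I^{\pmid}H(X;\Q)\le4\cdot(1.961)^r$.
  \item For any~$r\ge36$: $\dim I^{\pmid}H(X;\Q)<2^r$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let~$Z=X_{\mathrm I}(1,g)$. Its singular stratum has codimension~$4$, and
  $\beta^{\pmid}(Z)=\kappa(2,g)$.
  For even $c$ and~$c'$ we have $\pmid(c+c')-\pmid(c)-\pmid(c')=1$, so that
  Proposition~\ref{kunneth} gives $\beta^{\pmid}(Z^n)=\kappa(2,g)^n$.
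  For $n\ge1$ and~$s\ge0$ consider
  \[
    X=\widehat{Z^n}\times(S^3)^s.
  \]
  By Lemma~\ref{double} this space is closed and simply connected.
  It has rank~$r=2gn+s$, and
  \begin{equation}\label{witt-count}
    \dim I^{\pmid}H(X)=2\,\bigl(4^g\kappa(2,g)\bigr)^n\,2^s.
  \end{equation}
  For~$n=0$ we take~$X=(S^3)^s$, and then \eqref{witt-count} is an upper bound.

  We now use Lemma~\ref{lefschetz}.
  For~(1) take $g=4$ and~$s\le7$. Then $4^g\kappa(2,g)\le252<(1.997)^8$
  and~$2\,(2/1.997)^7<3$.
  For~(2) take $g=11$ and~$s\le21$. Then
  $4^g\kappa(2,g)=2\,704\,156<(1.961)^{22}$ and~$2\,(2/1.961)^{21}<4$.
  For~(3) take $g=9$ and~$n=2$, and note that
  \[
    2\cdot184\,756^2=68\,269\,559\,072<68\,719\,476\,736=2^{36}.\qedhere
  \]
\end{proof}

\begin{corollary}
  For all large~$r$ there is a closed, simply connected Witt space~$X$ with the
  following property: For every odd prime~$p$ the group~$(\Z/p)^r$ acts freely
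  on~$X$, and $\dim I^{\pmid}H(X;\F_p)<2^r$.
\end{corollary}

\subsection{The main theorem}

\begin{theorem}\label{main-theorem}
  Let $k$ have characteristic~$0$, let $\p\ne\pzero,\ptop$ be a perversity,
  and let~$\epsilon>0$.
  Then for all large~$r$ there is a closed, simply connected free
  pseudomanifold~$X$ of rank~$r$ with
  $\beta^{\p}(X)=\beta^{\q}(X)<\epsilon$.
\end{theorem}

\begin{proof}
  It is enough to find one simply connected free pseudomanifold~$Z$ with
  non-empty boundary such that
  \begin{equation}\label{goal}
    \beta^{\p}(Z)+\beta^{\q}(Z)<\epsilon.
  \end{equation}
  By Lemma~\ref{double}, the spaces~$X=\hat Z\times(S^3)^s$ with~$s\ge0$ then have
  the required properties.

  Assume first that $\p(c)=\q(c)=a$ for some~$c\ge3$. Then $c=2a+2$ and~$a\ge1$.
  For~$Z=X_{\mathrm I}(a,g)$ the left-hand side of~\eqref{goal}
  is~$2\kappa(m(a),g)$. By Lemma~\ref{lefschetz} this is less than~$\epsilon$ for
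  large~$g$.

  Assume now that there is no such~$c$.
  The difference~$\q(c)-\p(c)$ changes by~$\pm1$ when $c$ increases by one,
  so it has constant sign for~$c\ge3$.
  Since the hypothesis and~\eqref{goal} are symmetric in $\p$ and~$\q$, we may
  assume that
  \begin{equation}\label{p-below-q}
    \p(c)<\q(c)\qquad\text{for all~$c\ge3$.}
  \end{equation}
  In particular, $\p(3)=0$ and~$\q(3)=1$.

  We claim that there is a~$c$ such that $\p(c)$ is odd and
  \begin{equation}\label{slow}
    \p(c+3)\le\p(c)+2.
  \end{equation}
  Since~$\p\ne\pzero$, there is a largest~$c_0$ with~$\p(c_0)=0$,
  and then~$\p(c_0+1)=1$.
  If $\p(c_0+n)=n$, then $\q(c_0+n)=c_0-2$, so that $n<c_0-2$
  by~\eqref{p-below-q}.
  Hence there is a largest~$n\ge1$ with~$\p(c_0+n)=n$.
  We have $\p(c_0+i)=i$ for~$0\le i\le n$ and $\p(c_0+i)<i$ for~$i>n$.
  Let $a$ be the odd one of $n-1$ and~$n$, and put~$c=c_0+a$.
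  Then $\p(c)=a$, and \eqref{slow} holds because~$a+3>n$. This proves the claim.

  Let~$e=\q(c)$, which is greater than~$a$ by~\eqref{p-below-q}. Consider
  \[
    Z=Z_1\times Z_2,
    \qquad
    Z_1=X_{\mathrm{II}}(a,e,g),
    \qquad
    Z_2=X_{\mathrm{III}}(h).
  \]
  Proposition~\ref{blocks}, applied to both $\p$ and~$\q$, gives
  \begin{alignat*}{2}
    \beta^{\p}(Z_1)&=2, &\qquad \beta^{\p}(Z_2)&=\kappa(2,h),\\
    \beta^{\q}(Z_1)&=\kappa(a+1,g), & \beta^{\q}(Z_2)&\le2h+2.
  \end{alignat*}
  The singular strata of the two factors have codimensions $c$ and~$3$.
  By~\eqref{slow} and~$\p(3)=0$, condition~\eqref{kunneth-condition} holds
  for~$\p$, and hence also for~$\q$. Proposition~\ref{kunneth} yields
  \[
    \beta^{\p}(Z)+\beta^{\q}(Z)\le2\,\kappa(2,h)+(2h+2)\,\kappa(a+1,g).
  \]
  By Lemma~\ref{lefschetz} we can first choose~$h$ so that the first summand is
  less than~$\epsilon/2$, and then choose~$g$ so that the second one is, too.
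\end{proof}

If $\p$ satisfies~\eqref{kunneth-condition} for all $c$ and~$c'$, then the powers
of any one of these examples miss the bound~$2^r$ by an exponential factor.
We do not know whether such a factor can be achieved for
every~$\p\ne\pzero,\ptop$.

\subsection{The excluded cases}

We finally consider the two extreme perversities and the fields of
characteristic~$2$.

\begin{proposition}
  Let $k=\Q$, and let $\p$ be $\pzero$ or~$\ptop$.
  Then $\beta^{\p}(X)\ge1$ holds for all closed free pseudomanifolds, of all
  ranks, if and only if \eqref{trc} holds for all non-empty finite free
  $T$-CW complexes and all tori~$T$.
\end{proposition}

\begin{proof}
  For a closed normal pseudomanifold, $I^{\ptop}H$ is ordinary homology, and
  $I^{\pzero}H$ is ordinary cohomology up to
  reindexing~\cite[\S4.3]{GoreskyMacPherson}.
  A free $T$-pseudomanifold is a finite free $T$-CW complex.
  This gives one implication.

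  Conversely, let $X$ be a finite free $T$-CW complex that violates~\eqref{trc}.
  We may assume it to be connected.
  Choose a compact oriented smooth manifold with non-empty boundary that is
  homotopy equivalent to~$X/T$, and pull the bundle~$X\to X/T$ back to it.
  The total space~$Z$ is a manifold homotopy equivalent to~$X$, so
  that~$\beta^{\p}(Z)=\beta^{\q}(Z)<1$.
  By Lemma~\ref{double}, the closed manifold~$\widehat{Z^n}$ satisfies
  $\beta^{\p}(\widehat{Z^n})=2\,\beta^{\p}(Z)^n<1$ for large~$n$.
\end{proof}

\begin{proposition}
  If $k$ has characteristic~$2$, then $\beta^{\p}(X)\ge1$ for every free
  pseudomanifold~$X$ and every perversity~$\p$.
\end{proposition}

\begin{proof}
  Let~$E=(\Z/2)^r\subset T$. Then $X\to X/E$ is a regular covering of a compact
  PL~pseudomanifold. Friedman and McClure~\cite[\S6]{FriedmanMcClure:signature}
  have shown that in this situation $I^{\p}C(X)$ is homotopy equivalent
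  over~$k[E]$ to a bounded complex of finitely generated free $k[E]$-modules.
  By VandeBogert's theorem~\cite{VandeBogert}, the homology of such a complex is
  either zero or of dimension at least~$2^r$.
  It is not zero because~$I^{\p}H_0(X)=k$.
\end{proof}

\end{document}
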